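# Special values of the hypergeometric series by counting roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, computer-free proof of the evaluations of $F(a,b;c;x)$ tabulated by Ebisu. The two coefficients of a three term relation are polynomials of degrees at most $d$ and $d-1$, and they have common roots that can be located without computing them. Exhibiting $d$ such roots proves that the relation degenerates, and gives the resulting difference equation in factored form. The tables then rest on two elementary families and 31 polynomials of degree at most four.

## 1 Introduction

Put $(a)_n=\Gamma(a+n)/\Gamma(a)$ and $F(a,b;c;x)=\sum_{n\ge0}\frac{(a)_n(b)_n}{(c)_n\,n!}x^n$. We start with a model case. The series $F^+=F(a+1,b+2;c+2;x)$ satisfies
$$c(c+1)F(a,b;c;x)=rF^++q\,\partial_xF^+,$$
where
$$q=x(1-x)(c-ax),\qquad r=(c-ax)\bigl(c+1-(a+b+2)x\bigr)+a(b+1)x(1-x).$$
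Both coefficients vanish when $a=c-a=0$. Both also vanish when $b=-1$ and the terminating series $F(a,-1;c;x)=1-ax/c$ is zero. For $x=2$, a general line with direction $(1,2,2)$ in the plane $c=2a$ meets both loci. On this line $q$ has degree at most one and has two roots, so $q=0$. The same roots show that $r$ is a multiple of $a(b+1)$. We shall see that this argument needs no formula for $r$ or $q$, and that it applies throughout Ebisu's tables.

For $(k,l,m)\in\mathbb Z^3\setminus\{0\}$, Ebisu [Eb] considers the three term relation
$$F(a+k,b+l;c+m;x)=Q\,F(a+1,b+1;c+1;x)+R\,F(a,b;c;x).$$
A quadruple $(a,b,c,x)$ with $x\ne0,1$ is *admissible* if $Q$ vanishes on the line $(a,b,c)+w(k,l,m)$, cases with arbitrary $x$ being excluded. We then call the line admissible and $S=1/R$ its *multiplier*. Let $G$ be the group generated by the maps sending $(a,b,c,x)$ to
$$\sigma_1:\ \Bigl(c-a,b,c,\frac{x}{x-1}\Bigr),\qquad \sigma_2:\ (a,b,a+b+1-c,1-x),\qquad \sigma_3:\ (b,a,c,x).$$
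It acts on $(k,l,m)$ through the linear parts. The main results of [Eb] are as follows.

**Theorem 1.1** (Ebisu).

1. *On an admissible line, each of Kummer's 24 series that is defined satisfies a first order difference equation, given by (2.4).*
2. *All lattice points in a $G$-orbit give the same special values. Each orbit contains exactly one point with $0\le k+l-m\le l-k\le m$.*
3. *The quadruples listed in Section 4 of [Eb] are admissible, with the multipliers given in Section 4 below.*
4. *The associated series have closed forms. Terminating values are given by products of Pochhammer symbols. Non-terminating values are products of gamma functions, an exponential and a trigonometric polynomial. Propositions 3.3 and 3.4 determine these forms.*

We do not reprint the several hundred individual values. We also do not reprove two other items of [Eb], on which none of these values depends: the examples for other series in its appendix, and the report that its computer search found no further quadruples with $m\le6$.

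Many of the values go back to Gosper, to Gessel and Stanton [GS] and to Ekhad [Ek]; see [Zu] for a survey. In [Eb], the coefficients $Q$ and $R$ are computed and a polynomial system is solved. The values are then obtained from Carlson's theorem or from individual algebraic transformations.

The work closest to ours is that of Iwasaki and of Beukers and Forsgård. For a certain range of directions, Iwasaki [Iw1, Proposition 11.12] evaluates the numerator of $Q$ at points where it becomes a product of two terminating sums. In [Iw2] and [IK], divisibility relations confine the factors of the multiplier to such points. Beukers and Forsgård [BF] treat the 24 series through Euler's integrand. They identify the leading constant of the multiplier with a critical value, as [Iw1] does in another form, and give the growth argument that we adapt in Subsection 3.3. The symmetries of $Q$ are studied in [Ya], using determinant formulas from [Eb1].

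Our addition is Lemma 3.1. It produces roots of both coefficients at once, many of them without calculation, so a single count gives both admissibility and the multiplier. The procedure is:

- Step 1: Find $d$ roots by Lemma 3.1.
- Step 2: Write down $S$ by Proposition 3.2.
- Step 3: Solve the difference equation by Proposition 3.3 or 3.4.

## 2 Preliminaries

We attach to the points $(p_0,p_1,p_2,p_3)=(0,1,1/x,\infty)$ the vectors
$$\alpha=(b,\ c-b,\ 1-a,\ a+1-c),\qquad n=(l,\ m-l,\ -k,\ k-m),\qquad \alpha^+=\alpha+n.$$
Put
$$K(\alpha)=t^{\alpha_0-1}(1-t)^{\alpha_1-1}(1-xt)^{\alpha_2-1},\qquad \varphi=\frac{K(\alpha^+)}{K(\alpha)}=\frac{t^l(1-t)^{m-l}}{(1-xt)^{k}}.$$
The function $\varphi$ has order $n_i$ at $p_i$. Its degree $d$ is the sum of the positive $n_i$. Define
$$T_i=\begin{cases}(\alpha_i)_{n_i}&(n_i\ge0),\\ (\alpha_i^+)_{-n_i}&(n_i<0),\end{cases}\qquad D=\prod_{n_i>0}T_i .$$
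Thus $T_i=0$ means that $\alpha_i$ is an integer and exactly one of $\alpha_i,\alpha_i^+$ is positive.

### 2.1 Contiguity relations

**Lemma 2.1.** *There are polynomials $r,q,h$ in $\alpha$, of degrees at most $d$, $d-1$, $d-1$, such that*
$$D\,K(\alpha)=r\,K(\alpha^+)+q\,\partial_xK(\alpha^+)+\partial_t\bigl(hK(\alpha^+)\bigr).\tag{2.1}$$
*The coefficients of $r$ and $q$ lie in $\mathbb Q[x,x^{-1},(1-x)^{-1}]$. Those of $h$ are rational in $t$, with finite poles only at zeros of $\varphi$.*

*Proof.* This is Hermite's reduction of poles. Write $\beta=\alpha^+$ and $K=K(\beta)$. Let $g(t)$ be rational with a single pole, of order $N$, at $p_j$. We claim that $(\beta_j-1)\cdots(\beta_j-N)\,gK$ has the form of the right side of (2.1), with $N$ in place of $d$. Applying this to the partial fractions of $1/\varphi$ proves the lemma.

For $N=1$ the claim follows from
$$\begin{aligned}
(\beta_0-1)K/t&=\bigl(\beta_0+\beta_1-1+(\beta_2-1)x\bigr)K+x(1-x)\partial_xK+\partial_t((1-t)K),\\
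(\beta_1-1)\,tK/(1-t)&=\beta_0K+x\,\partial_xK-\partial_t(tK),\\
(\beta_2-1)\,tK/(1-xt)&=-\partial_xK,\\
(\beta_3-1)\,tK&=-\beta_0K+(1-x)\partial_xK+\partial_t(t(1-t)K).
\end{aligned}$$
For $N\ge2$ and $j=0,1,2,3$, let $v$ be $t(1-t)(1-xt)$ multiplied by $t^{-N}$, $(1-t)^{-N}$, $(1-xt)^{-N}$, $t^{N-2}$ respectively. Then $\partial_t(vK)/K$ is affine in $\beta$ and has its only pole at $p_j$. The coefficient of order $N$ there is $\beta_j-N$ times a unit of the coefficient ring. Subtracting a multiple of this function from $(\beta_j-N)g$ lowers the order of the pole, and induction applies. ∎

### 2.2 Degenerate relations

Kummer's 24 series are obtained by the transformations of Euler and Pfaff from six solutions of the hypergeometric equation [Erd, 2.9]:
$$\begin{aligned}
Y_{01}&=F(a,b;c;x),& Y_{23}&=x^{1-c}F(a+1-c,b+1-c;2-c;x),\\
Y_{03}&=F(a,b;a+b+1-c;1-x),& Y_{12}&=(1-x)^{c-a-b}F(c-a,c-b;c+1-a-b;1-x),\\
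Y_{02}&=x^{-b}F(b,b+1-c;b+1-a;1/x),& Y_{13}&=x^{-a}F(a,a+1-c;a+1-b;1/x).
\end{aligned}$$
The solution $Y_{ij}$ has lower parameter $\alpha_i+\alpha_j$. When this is not an integer, the two solutions in the same row form a basis.

Take $0<x<1$ for the first two rows and $x>1$ for the third. Integrate $K(\alpha)$ over the real interval joining $p_i$ and $p_j$, with its three bases replaced by their absolute values. By Euler's formula the result is $\mathrm B(\alpha_i,\alpha_j)Y_{ij}$. The sign of $\varphi$ on this interval is
$$\varepsilon_{01}=\varepsilon_{02}=1,\qquad \varepsilon_{03}=(-1)^l,\qquad \varepsilon_{12}=(-1)^{m-l},\qquad \varepsilon_{13}=\varepsilon_{23}=(-1)^{m-k-l}.$$
Now integrate (2.1) with $\operatorname{Re}\alpha_i$ and $\operatorname{Re}\alpha_j$ large, and continue analytically. This gives
$$r\,Y_{ij}(\alpha^+)+q\,\partial_xY_{ij}(\alpha^+)=P_{ij}\,Y_{ij}(\alpha),\tag{2.2}$$
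where
$$M_{ij}=\varepsilon_{ij}\frac{(\alpha_i)_{n_i}(\alpha_j)_{n_j}}{(\alpha_i+\alpha_j)_{n_i+n_j}},\qquad
P_{ij}=\frac{D}{M_{ij}}=\varepsilon_{ij}\,(\alpha_i+\alpha_j)_{n_i+n_j}\prod_{\substack{s\notin\{i,j\}\\ n_s>0}}T_s\prod_{\substack{s\in\{i,j\}\\ n_s<0}}T_s.\tag{2.3}$$
None of the linear factors in (2.3) is constant on a line with direction $n$.

Choose complementary pairs $e,e'$ whose lower parameters are not constant on the line, and put
$$\mathbf y=(Y_e(\alpha),Y_{e'}(\alpha)),\qquad \mathbf y^+=(M_eY_e(\alpha^+),M_{e'}Y_{e'}(\alpha^+)).$$
Then (2.2) reads $D\mathbf y=r\mathbf y^++q\,\partial_x\mathbf y^+$. At a general point of the line, $\mathbf y\neq0$ and the vectors $\mathbf y^+,\partial_x\mathbf y^+$ are independent. So *$q$ vanishes on the line if and only if $\mathbf y$ and $\mathbf y^+$ are proportional.* This condition is preserved when the step is reversed and when steps are composed.

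The relation defining $Q$ is (2.2) for $Y_{01}$ with the step reversed, since $\partial_xF=(ab/c)F(a+1,b+1;c+1;x)$. Hence $Q\equiv0$ is equivalent to $q\equiv0$, unless $ab\equiv0$ makes $Q$ vanish for every $x$. From now on, admissible means $q\equiv0$. Setting $q=0$ in (2.2) proves Theorem 1.1 (1):

**Proposition 2.2.** *On an admissible line, $S=r/P_{01}$ and*
$$Y_{ij}(\alpha)=S\,\frac{M_{ij}}{M_{01}}\,Y_{ij}(\alpha^+).\tag{2.4}$$

### 2.3 Representatives of $G\backslash\mathbb Z^3$

The series $F$ at the images of $(a,b,c,x)$ under $\sigma_1,\sigma_2,\sigma_3$ are $(1-x)^bY_{01}$, $Y_{03}$ and $Y_{01}$. Substitute these into (2.2). By uniqueness of the three term relation, $q/P_{01}$ is carried into
$$-(1-x)^{-l-2}q/P_{01},\qquad -q/P_{03},\qquad q/P_{01}$$
respectively. So $G$ preserves admissibility. The 24 series are the series $F(\sigma(a,b,c,x))$ with $\sigma\in G$, and they form the same set throughout an orbit.

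On the triple $(k+l-m,\ l-k,\ m)$, the maps $\sigma_1,\sigma_2$ act as transpositions and $\sigma_3$ changes one sign. So $G$ acts by all 48 signed permutations, and each orbit has exactly one nonnegative nondecreasing triple. This proves Theorem 1.1 (2).

## 3 Derivation of special values

### 3.1 Common roots of the coefficients

Suppose that one of $a,b,c-a,c-b$ equals $-j$, where $j\in\mathbb Z_{\ge0}$. Then $F(a,b;c;x)$ or $F(c-a,c-b;c;x)$ terminates. If $\mu$ is its other upper parameter, we put
$$\Phi(x)=(c)_j\,F(-j,\mu;c;x)=\sum_{s=0}^j\binom js(\mu)_s\,(c+s)_{j-s}\,(-x)^s .$$

**Lemma 3.1.** *Let $x\ne0,1$. Both $r$ and $q$ vanish at $(\alpha,x)$ in each of the following cases.*

(A) *$T_i=T_j=0$ for two indices with $n_in_j>0$. If three indices have this property, then $r$ and $q$ vanish to second order in $\alpha$.*

(B) *One of $a,b,c-a,c-b$ increases by $\nu>0$ under the step and equals $-j$ with $0\le j<\nu$, and $x$ is a root of the polynomial $\Phi\not\equiv0$.*

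*Proof.* (A) Keep $\alpha_i,\alpha_j$ fixed and move the other two entries to general position. Choose complementary pairs $e\ni i$ and $e'\ni j$. Their lower parameters are not integers. By (2.3), each of $P_e,P_{e'}$ contains one of the factors $T_i,T_j$. So $r+q\partial_x$ annihilates a basis of solutions, and $r=q=0$. By continuity this holds whatever the other two entries are.

With three indices, use the three corresponding entries of $\alpha$ as coordinates. Then $r$ and $q$ vanish on all three coordinate lines through the point, so their first derivatives vanish there.

(B) Keep the parameter equal to $-j$, and suppose first that $c\notin\mathbb Z$. By (2.3), $P_{23}=0$. Also $Y_{01}(\alpha)$ vanishes at the root $x$ of $\Phi$. So $r+q\partial_x$, evaluated at $x$, annihilates the basis $Y_{01}(\alpha^+),Y_{23}(\alpha^+)$, and $r=q=0$. If $c\in\mathbb Z$, perturb $c$. A root of a nonzero polynomial is a limit of roots of nearby polynomials, so the conclusion follows by continuity. ∎

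**Proposition 3.2.** *Suppose that Lemma 3.1 gives $d$ roots $w_1,\dots,w_d$ on a line, where a point with three indices in* (A) *counts twice. Then the line is admissible. If $\widehat P_{01}$ is $P_{01}$ with its leading coefficient in $w$ normalized to $1$, and $t_*$ is a finite zero of $\varphi'/\varphi$, then*
$$S=C\,\frac{(w-w_1)\cdots(w-w_d)}{\widehat P_{01}(w)},\qquad C=\frac{l^l(m-l)^{m-l}}{m^m\,\varphi(t_*)}\qquad(0^0=1).$$

*Proof.* Since $\deg q<d$, we have $q\equiv0$. Since $\deg r\le d$, the polynomial $r$ is a constant times $\prod(w-w_s)$. Divide (2.1) by $K(\alpha^+)$ and take the coefficient of $w^d$:
$$D_d/\varphi=r_d+h_{d-1}\,\varphi'/\varphi,$$
where subscripts denote coefficients of powers of $w$. At $t=t_*$ this gives $r_d/D_d=1/\varphi(t_*)$. Finally $S=M_{01}\,r/D$, and $M_{01}\to l^l(m-l)^{m-l}/m^m$ as $w\to\infty$. ∎

### 3.2 Terminating values

By Subsection 2.3, each of the 24 series is the series $Y_{01}$ of an admissible line. Reversing the step if necessary, we assume $m\ge0$. We write $f(w)$ for $F(a,b;c;x)$ along the line, so that $f(w)=S(w)f(w+1)$ as meromorphic functions.

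When an upper parameter is $-j$ and $(c)_j\ne0$, the tables of [Eb] read $F$ as the sum of its first $j+1$ terms, even if $c$ is a negative integer. This *truncated* value can differ from the limit along the line, so it needs its own statement.

**Proposition 3.3.** *Suppose that $f(w)$ and $f(w+1)$ are truncated by the same upper parameter. Then $P_{01}(w)f(w)=r(w)f(w+1)$. Hence*
$$f(w)=S(w)S(w+1)\cdots S(w+N-1)\,f(w+N)$$
*along any run of such values that avoids the finitely many zeros of $rP_{01}$.*

*Proof.* Since $m\ge0$, $P_{01}$ is a polynomial. In (2.2), fix the truncating parameter and let the other two tend to their values from general position. Every term is continuous, and $q$ tends to $0$. ∎

As $S$ is a product of linear factors and their inverses, each terminating sequence is a product of Pochhammer symbols times an exponential. The finitely many initial terms needed are read from the definition of $F$.

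### 3.3 Non-terminating values

Let $x<1$ be real, and let $S=C\prod_s(w+u_s)/(w+v_s)$ with $C\ne0$ real. Assume that none of $c$, $a-b$, $c-a-b$ is a constant integer on the line. Put
$$H(w)=|C|^{-w}\prod_s\frac{\Gamma(w+v_s)}{\Gamma(w+u_s)}.$$
Let $\delta_k,\delta_l$ be the distances from $k,l$ to the interval $[0,m]$, and let $\delta=\min(\delta_k,\delta_l)$.

**Proposition 3.4.** *We have*
$$f(w)=H(w)\sum_{|j|\le\delta,\ (-1)^j=\operatorname{sgn}C}c_j\,e^{\mathrm i\pi jw}.$$

(a) *If $k$ or $l$ lies outside $[0,m]$, the $c_j$ are determined by $\delta+1$ values at which $f$ or its Euler transform terminates.*

(b) *If $0<l<m$, the sum is a constant. It is determined by*
$$f(w)\sim\frac{\Gamma(c)}{\Gamma(b)\Gamma(c-b)}\,K(\alpha)\big|_{t=t_*}\sqrt{\frac{2\pi}{-w\,(\log\varphi)''(t_*)}}\qquad(w\to+\infty),$$
*where $t_*$ is the zero of $\varphi'$ in $(0,1)$. If $0<k<m$, the same holds with $a$ and $b$ exchanged.*

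*Proof.* The function $U=f/H$ satisfies $U(w+1)=\operatorname{sgn}(C)\,U(w)$. It is holomorphic for large $\operatorname{Re}w$, hence entire.

Split Euler's integral over $[0,1]$ by a smooth partition of unity, and integrate by parts $N$ times at each end, with $N$ large and fixed. The bases $t$, $1-t$, $1-xt$ are positive. So on a vertical strip, $|f|$ is at most a power of $|w|$ times
$$\left|\frac{\Gamma(c)}{\Gamma(b+N)\Gamma(c-b+N)}\right|.$$
By Stirling's formula, $U$ is at most a power of $|w|$ times $e^{\pi\delta_l|\operatorname{Im}w|}$ as $|\operatorname{Im}w|\to\infty$. By symmetry the same holds with $\delta_k$. Hence the Fourier series of $U$ has only terms with $|j|\le\delta$. Such a sum is determined by its values at $\delta+1$ points that are distinct modulo $1$.

(a) If $\delta_l>0$, one of $b,c-b$ has slope $-\delta_l$. It is therefore a nonpositive integer at points with arbitrarily large real part in $\delta_l$ classes modulo $1$. At those points $f$ is a finite sum times a power of $1-x$, and $H$ is finite and nonzero. Likewise $a$ or $c-a$ supplies $\delta_k$ classes. If $\delta_k\ne\delta_l$, the larger set suffices. If $\delta_k=\delta_l$, the two parameters differ by the constant $\pm(a-b)$ or $\pm(c-a-b)$. This is not an integer, so there are $2\delta\ge\delta+1$ classes.

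(b) Here $\delta=0$. The numerator of $\varphi'/\varphi$ has degree at most two and takes opposite signs at $0$ and $1$. So $\varphi$ has a unique, nondegenerate maximum in $(0,1)$, and the formula is Laplace's method. ∎

### 3.4 Example: $(k,l,m)=(1,2,3)$

Take $(a,b,c,x)=(a,\,2a-\frac13,\,3a,\,9)$, so that $d=3$. The three roots are:

- $a=0$, where $a=c-a=0$ and (A) applies;
- $a=-\frac13$, where $b=-1$, $c-b=0$ and (A) applies;
- $a=-\frac12$, where $c-a=-1$, $F(-1,-\frac16;-\frac32;x)=1-x/9$ and (B) applies.

Since $P_{01}=(3a)_3$, $t_*=\frac13$ and $\varphi(t_*)=-\frac1{27}$, we get $S=-4(a+\frac12)/(a+\frac23)$. Starting from $F(-1,-\frac73;-3;9)=-6$, Proposition 3.3 gives
$$F\bigl(a,2a-\tfrac13;3a;9\bigr)=-6\,(-4)^N\frac{(3/2)_N}{(4/3)_N}\qquad(a=-1-N).$$

Next let $f(a)=F(a,1-2a;\frac23;\frac89)=9^aY_{03}$. We have $S\,M_{03}/M_{01}=-27$, so $f(a)=-3f(a+1)$. Here $\delta=1$, so $3^af(a)$ is a combination of $\cos\pi a$ and $\sin\pi a$. From $f(0)=f(\frac12)=1$ we obtain
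$$F\bigl(a,1-2a;\tfrac23;\tfrac89\bigr)=2\cdot3^{-a}\sin\pi\bigl(a+\tfrac16\bigr).$$

## 4 Tables of special values

### 4.1 Sixteen cases

In this subsection $d=\max(l,m)$, and
$$P_{01}=(c)_m\quad(l\le m),\qquad P_{01}=(c)_m\,(c-b+m-l)_{l-m}\quad(l>m).$$
Condition (A) says that two polynomials in the same one of the following groups vanish:

- for $l\le m$, the groups $\{(a)_k,\ (c-a)_{m-k}\}$ and $\{(b)_l,\ (c-b)_{m-l}\}$;
- for $l>m$, the group $\{(a)_k,\ (c-a)_{m-k},\ (c-b+m-l)_{l-m}\}$.

Table 1 gives the roots of type (A) and Table 2 those of type (B), as values of $a$. In each case there are $d$ roots in all. So Proposition 3.2 proves admissibility and gives the last column of Table 1. When $x$ is specified by an equation, either root is allowed.

**Table 1.**

| | $(k,l,m)$ | $b,\ c$ | $x$ | roots (A) | $t_*$ | $S$ |
|---|---|---|---|---|---|---|
| 1 | $(1,2,2)$ | $b,\ 2a$ | $2$ | $0$ | $1$ | $-\frac{b+1}{2a+1}$ |
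| 2 | $(1,3,2)$ | $3a-1,\ 2a$ | $x^2-x+1=0$ | $0,0$ | $1+\frac1x$ | $\frac{(2-x)^3}{4}\frac{a+1/3}{a+1/2}$ |
| 3 | $(1,2,3)$ | $2a-\frac13,\ 3a$ | $9$ | $0,-\frac13$ | $\frac13$ | $-4\frac{a+1/2}{a+2/3}$ |
| 4 | $(1,3,3)$ | $3a-\frac32,\ 3a-1$ | $-3$ | $0$ | $-\frac12$ | $4\frac{(a-1/6)(a+1/6)}{(a-1/3)(a+1/3)}$ |
| 5 | $(1,4,3)$ | $4a-\frac12,\ 3a$ | $-1$ | $0,-\frac12$ | $\sqrt2$ | $\frac{64}{27}\frac{(a+3/8)(a+5/8)}{(a+1/3)(a+2/3)}$ |
| 6 | $(1,3,4)$ | $3a-\frac12,\ 4a$ | $4$ | $0,-\frac12$ | $\frac12$ | $-\frac{27}{16}\frac{(a+1/6)(a+2/3)}{(a+1/4)(a+3/4)}$ |
| 7 | $(1,3,4)$ | $3a-\frac12,\ 4a$ | $-8$ | $0,-\frac12$ | $\frac{1+\sqrt3}4$ | $\frac{27}{4}\frac{(a+1/3)(a+2/3)}{(a+1/4)(a+3/4)}$ |
| 8 | $(1,3,4)$ | $3a-\frac14,\ 4a$ | $-8$ | $0,-\frac14$ | $\frac{1+\sqrt3}4$ | $\frac{27}{4}\frac{(a+7/12)(a+2/3)}{(a+1/2)(a+3/4)}$ |
| 9 | $(2,3,4)$ | $\frac{3a}2-\frac14,\ 2a$ | $x^2-16x+16=0$ | $0,-\frac12,-1$ | $\frac14+\frac1x$ | $\frac{(x-2)^3}{32}\frac{a+7/6}{a+3/2}$ |
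| 10 | $(2,4,4)$ | $2a-\frac12,\ 2a$ | $x^2+4x-4=0$ | $0,-1$ | $\frac2x$ | $\frac{x^4}{16}\frac{(a+3/4)(a+5/4)}{(a+1/2)(a+3/2)}$ |
| 11 | $(2,5,4)$ | $\frac{5a}2-1,\ 2a$ | $x^2+x-1=0$ | $0,0,-1$ | $x+\frac12$ | $\frac{(2-x)^5}{64}\frac{(a+4/5)(a+6/5)}{(a+1/2)(a+3/2)}$ |
| 12 | $(1,5,6)$ | $5a-\frac12,\ 6a$ | $-4$ | $0,-\frac12$ | $\frac{1+\sqrt5}4$ | $\frac{5^5}{3^6}\frac{(a+1/5)(a+3/10)(a+7/10)(a+4/5)}{(a+1/6)(a+1/3)(a+2/3)(a+5/6)}$ |
| 13 | $(2,4,6)$ | $2a-\frac13,\ 3a$ | $x^2+18x-27=0$ | $0,-\frac13,-1,-\frac43$ | see below | $-\frac{16x^3}{729}\frac{(a+5/6)(a+3/2)}{(a+2/3)(a+5/3)}$ |
| 14 | $(3,3,6)$ | $a-\frac12,\ 2a$ | $4$ | $0,-\frac12,-1,-\frac32,-2$ | $\frac{1+\mathrm i\sqrt3}4$ | $1$ |
| 15 | $(3,3,6)$ | $a+\frac32,\ 2a-1$ | $4$ | $0,-1$ | $\frac{1+\mathrm i\sqrt3}4$ | $\frac{(a-3/2)(a+7/2)}{(a+1/2)(a+3/2)}$ |
| 16 | $(3,5,6)$ | $\frac{5a}3-\frac12,\ 2a$ | $x^2+16x-16=0$ | $0,-1,-\frac32,-2$ | $\frac34+\frac1x$ | $\frac{(2-x)^5}{864}\frac{(a+9/10)(a+21/10)}{(a+1/2)(a+5/2)}$ |

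In case 1 the two roots are distinct unless $b-2a=-1$, and that line follows by continuity. In case 13 we have $\varphi=\chi^2$ with $\chi=t^2(1-t)/(1-xt)$. At the two roots of $2xt^2-(x+3)t+2$, the values of $\chi$ have product $x^{-3}$ and sum $(27-18x-x^2)/(4x^3)=0$. Hence $\varphi(t_*)=-x^{-3}$.

**Table 2.** The argument $x$ of $F$ is omitted. The first factor in the last column vanishes at the $x$ of Table 1.

| | root (B) | terminating series |
|---|---|---|
| 1 | $b=-1$ | $F(a,-1;2a)=1-\frac x2$ |
| 2 | $-\frac13$ | $F(-\frac13,-2;-\frac23)=1-x+x^2$ |
| 3 | $-\frac12$ | $F(-1,-\frac16;-\frac32)=1-\frac x9$ |
| 4 | $\frac16$ | $F(\frac16,-1;-\frac12)=1+\frac x3$ |
| | $-\frac16$ | $F(-\frac16,-2;-\frac32)=(1+\frac x3)(1-\frac{5x}9)$ |
| 5 | $-\frac38$ | $F(-\frac38,-2;-\frac98)=(1+x)(1-\frac{5x}3)$ |
| | $-\frac58$ | $F(-\frac58,-3;-\frac{15}8)=(1+x)(1-2x+\frac{11x^2}7)$ |
| 6 | $-\frac16$ | $F(-\frac16,-1;-\frac23)=1-\frac x4$ |
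| | $-\frac23$ | $F(-2,-\frac16;-\frac83)=(1-\frac x4)(1+\frac x8)$ |
| 7 | $-\frac13$ | $F(-1,\frac16;-\frac43)=1+\frac x8$ |
| | $-\frac23$ | $F(-2,-\frac16;-\frac83)=(1+\frac x8)(1-\frac x4)$ |
| 8 | $-\frac7{12}$ | $F(-\frac7{12},-2;-\frac73)=(1+\frac x8)(1-\frac{5x}8)$ |
| | $-\frac23$ | $F(-2,-\frac5{12};-\frac83)=(1+\frac x8)(1-\frac{7x}{16})$ |
| 9 | $-\frac76$ | $F(-\frac76,-2;-\frac73)=1-x+\frac{x^2}{16}$ |
| 10 | $-\frac34$ | $F(-\frac34,-2;-\frac32)=1-x-\frac{x^2}4$ |
| | $-\frac54$ | $F(-\frac54,-3;-\frac52)=(1-x-\frac{x^2}4)(1-\frac x2)$ |
| 11 | $-\frac45$ | $F(-\frac45,-3;-\frac85)=(1-x-x^2)(1-\frac x2)$ |
| | $-\frac65$ | $F(-\frac65,-4;-\frac{12}5)=(1-x-x^2)(1-x+\frac{3x^2}7)$ |
| 12 | $-\frac15$ | $F(-1,\frac3{10};-\frac65)=1+\frac x4$ |
| | $-\frac3{10}$ | $F(-\frac3{10},-2;-\frac95)=(1+\frac x4)(1-\frac{7x}{12})$ |
| | $-\frac7{10}$ | $F(-\frac7{10},-4;-\frac{21}5)=(1+\frac x4)(1-\frac{11x}{12}+\frac{13x^2}{96}-\frac{299x^3}{4224})$ |
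| | $-\frac45$ | $F(-4,-\frac3{10};-\frac{24}5)=(1+\frac x4)(1-\frac x2+\frac{17x^2}{304}-\frac{51x^3}{1216})$ |
| 13 | $-\frac56$ | $F(-\frac56,-2;-\frac52)=1-\frac{2x}3-\frac{x^2}{27}$ |
| | $-\frac32$ | $F(-3,-\frac76;-\frac92)=(1-\frac{2x}3-\frac{x^2}{27})(1-\frac x9)$ |
| 14 | $-\frac52$ | $F(-\frac52,-2;-5)=(1-\frac x4)(1-\frac{3x}4)$ |
| 15 | $\frac32$ | $F(\frac12,-1;2)=1-\frac x4$ |
| | $\frac12$ | $c=0$, $c-b=-2$, and $\Phi=(1-\frac x4)\,x$ |
| | $-2$ | $F(-2,-\frac12;-5)=(1-\frac x4)(1+\frac x{20})$ |
| | $-\frac72$ | $F(-\frac72,-2;-8)=(1-\frac x4)(1-\frac{5x}8)$ |
| 16 | $-\frac9{10}$ | $F(-\frac9{10},-2;-\frac95)=1-x-\frac{x^2}{16}$ |
| | $-\frac{21}{10}$ | $F(-\frac{21}{10},-4;-\frac{21}5)=(1-x-\frac{x^2}{16})(1-x+\frac{3x^2}{32})$ |

### 4.2 Two families and the remaining entries

**Case 17: the step $(k,m,m)$**, with $0<k<m$ coprime. Take $c=ma/k$, $b=c+1$ and $x=m/(m-k)$. The factor $1-(c-a)x/c$ is then zero, and
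$$F(c-a,-1;c;x)=1-\frac{c-a}{c}x,\qquad F(a,c+1;c;x)=(1-x)^{-a-1}\Bigl(1-\frac{c-a}cx\Bigr).$$
Condition (A) holds at $a=0$. Condition (B) holds at $c-a=-j$ for $0<j<m-k$, at $a=-j$ for $0<j<k$, and at $a=-k$, where $b=1-m$. These are $m$ distinct roots. With $t_*=1$ we get
$$S=(-1)^kx^m\,\frac{(a+1)_k\,(c-a)_{m-k}}{(c)_m}.$$

**Case 18: the step $(0,m,m)$.** Take $(1,b,b,x)$ with $x^m=1\ne x$. Then $M_{01}=M_{23}=1$, and the step changes neither $Y_{01}=1/(1-x)$ nor $Y_{23}=x^{1-b}/(1-x)$. So $\mathbf y=\mathbf y^+$, the line is admissible, and $S=1$.

Every other entry of [Eb, Section 4] follows from these by Subsections 2.2 and 2.3.

- The further one-parameter entries for the steps above, other than $(3,3,6)$ and the multiples in the third item, are obtained by replacing $(a,b,c)$ with $(1-a,1-b,2-c)$ and reversing the step. For $(1,3,4)$ and $(1,5,6)$ one also uses $(b+1-c,a+1-c,2-c)$.
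- The sixteen entries for $(3,3,6)$ are the images of cases 14 and 15 under the elements of $G$ that preserve $\pm(3,3,6)$.
- The one-parameter entries for $(2,6,4)$, $(3,9,6)$, $(2,6,6)$ and $(2,8,6)$, and those for $(2,4,6)$ with $x=9$, come from multiples of the steps in cases 2, 3, 4, 5 and 17.
- The entries with two free parameters are $G$-images of $(a,b,2a,2)$ with a step $(k,l,2k)$, $l$ even. Such a step is an integer combination of $(1,2,2)$ and $(1,0,2)$. The first is case 1, and the second is its image under $(a,b,c,x)\mapsto(a,c-b,c,x/(x-1))$, which preserves this plane.

Multipliers multiply under composition of steps and transform under $G$ by (2.4). This proves Theorem 1.1 (3).

### 4.3 The values

Proposition 3.3 gives the terminating values in every case. In case 18 the nontrivial values are instances of the binomial theorem, in the form $F(1,b;2;x)=\frac{(1-x)^{1-b}-1}{(b-1)x}$.

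Proposition 3.4 applies to every series with argument less than $1$ in case 1 and cases 3–17. Indeed, the arguments and the constants $C$ are real. The group $G$ permutes $1-c$, $a-b$, $c-a-b$ up to sign, and the only constant values these take are $\pm\frac14,\pm\frac13,\pm\frac12,\pm\frac32,\pm\frac52$. Finally, (a) or (b) applies unless both $k$ and $l$ lie in $\{0,m\}$. That would force two of the $n_i$ to vanish, which does not happen in these cases.

For instance, (a) in case 12 and (b) in case 4 give
$$F\bigl(a,a+\tfrac12;\tfrac32-4a;\tfrac15\bigr)=\Bigl(\frac{5^6}{2^{10}}\Bigr)^{a}\frac{\Gamma(\frac45)\Gamma(\frac65)\Gamma(\frac32-4a)}{\Gamma(\frac32)\Gamma(\frac45-2a)\Gamma(\frac65-2a)},$$
$$F\bigl(\tfrac12,a;3a-1;\tfrac34\bigr)=\frac2{\sqrt3}\,\frac{\Gamma(a-\frac13)\Gamma(a+\frac13)}{\Gamma(a-\frac16)\Gamma(a+\frac16)}.$$

Case 2 remains. By the transformations of Euler and Pfaff, and $a\mapsto1-a$, its 24 series reduce to $F(3a-1,a;2a;x)$ with $x=e^{\pm\mathrm i\pi/3}$. We repeat the proof of Proposition 3.4 with
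$$H=C^{-a}\,\Gamma(a+\tfrac12)/\Gamma(a+\tfrac13),\qquad C=\mp\tfrac{3\sqrt3}4\,\mathrm i .$$
Now $|\arg(1-xt)|\le\pi/3$ on $[0,1]$ and $|\arg C|=\pi/2$. So the entire periodic function $f/H$ is at most a power of $|a|$ times $e^{3\pi|\operatorname{Im}a|/2}$, and is therefore constant. Since $f(\frac13)=1$,
$$F\bigl(a,3a-1;2a;e^{\pm\mathrm i\pi/3}\bigr)=\Bigl(\mp\tfrac{3\sqrt3}4\,\mathrm i\Bigr)^{1/3-a}\,\frac{\Gamma(\frac23)\Gamma(a+\frac12)}{\Gamma(\frac56)\Gamma(a+\frac13)}.$$
This completes the proof of Theorem 1.1. ∎
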